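\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\av}{av}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\op}{\mathrm{op}}

\title[The Dittert--Hajek problem]{The Dittert--Hajek Problem in Higher Dimensions via Approximate Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Draw $n$ independent points from a probability law on $\{1,\ldots,n\}^d$, and let $H$ be the probability that they take all $n$ values in at least one coordinate. Dittert's conjecture says that the uniform law maximizes $H$ when $d=2$, and Hajek posed the problem for every $d$. We prove that for fixed $d\geq3$ and all large primes $n$, every maximizer is, up to relabeling, uniform on a two-dimensional Reed--Solomon code. For $d=3$ and all large $n\not\equiv2\pmod4$, every maximizer is the table of an abelian group. The proof rests on an asymptotic formula, as a sum over approximate characters, for the $d$-dimensional permanent of an arbitrary law with uniform two-dimensional marginals. The same formula solves P\'olya's toroidal queens problem asymptotically: for $\gcd(n,6)=1$ there are $(e^{-3/2}+o(1))\,n!^3/n^{2n-3}$ configurations.
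\end{abstract}

\maketitle

\section{Introduction}

For an array $\mu$ indexed by $[n]^d$, where $[n]=\{1,\ldots,n\}$, the $d$-dimensional permanent is
\[
 \per\mu=\sum_{\sigma_2,\ldots,\sigma_d\in S_n}\ \prod_{y=1}^n\mu(y,\sigma_2(y),\ldots,\sigma_d(y)).
\]
Let $\mu$ be a probability law, and draw $n$ independent points from it. Let $\mathcal E_i$ be the event that their $i$th coordinates are all distinct, and put
\[
 P_S(\mu)=\Pr\Bigl(\bigcap_{i\in S}\mathcal E_i\Bigr),\qquad
 H(\mu)=\Pr\Bigl(\bigcup_{i=1}^d\mathcal E_i\Bigr),\qquad
 \gamma=\frac{n!}{n^n}.
\]
We write $P(\mu)=P_{[d]}(\mu)=n!\per\mu$. If $d=2$ and the matrix $A=n\mu$ has row sums $r_i$ and column sums $c_j$, then
\[
 H(\mu)=\gamma\Bigl(\prod_ir_i+\prod_jc_j-\per A\Bigr).
\]
Dittert's strengthening of the van der Waerden inequality asserts that the uniform law is the only maximizer of this expression. It is the first case of the following question.

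\begin{problem}[Dittert--Hajek]\label{prob}
Which laws on $[n]^d$ maximize $H$?
\end{problem}

For $d=2$, the work of Sinkhorn, Hwang, Cheon--Wanless \cite{CW}, Pang and Kafidov \cite{Kaf} was followed by the preprint of Dai, Deng, Shi, Wu and Yang \cite{DDSWY}, which treats all $n$ and records the probabilistic formulation above. That formulation is our starting point, although we do not use their theorem.

Hajek \cite{Hajek} came to the problem from multiaccess communication and conjectured that the uniform law is optimal for every $d$. The perfect hash code of K\"orner and Marton \cite{KM} refutes this for $(n,d)=(3,4)$. Xing and Yuan \cite{XY} used group tables to beat the uniform law for $d=3$ and large $n$. These constructions leave open both the maximum and the maximizers.

The first two terms of inclusion--exclusion favor laws that are \emph{pairwise uniform}, meaning that all two-dimensional marginals are uniform. The difficulty is to compare the higher-dimensional permanents of such laws, which include all Latin squares. Entropy arguments of Taranenko \cite{Tar}, Glebov--Luria \cite{GL} and Luria \cite{Luria} give upper bounds with an error factor $e^{o(n)}$. Eberhard, Manners and Mrazovi\'c obtained true asymptotics for group tables and for quasirandom Latin squares \cite{EMM1,EMM2,EMM3}; see also \cite{Eb}.

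The law of $(U,V,U+V,U-V)$ on $\Z_n^4$ lies beyond these results. Its permanent counts the placements of $n$ nonattacking queens on a toroidal board. P\'olya \cite{Polya} showed that their number $T(n)$ is positive exactly when $\gcd(n,6)=1$. Bowtell and Keevash \cite{BK}, matching Luria's upper bound, proved that then $T(n)=((1+o(1))n/e^3)^n$.

This paper gives a formula that applies to every pairwise uniform law in every dimension, with no algebraic or quasirandomness assumption. The permanent is the coefficient of the product of all variables in the $n$th power of a multilinear form. Cauchy's estimate for this coefficient loses a factor of about $e^n$ in each coordinate. We show that the loss disappears for sums of $e^{o(n)}$ powers of linear forms, and that pairwise uniformity puts us in this situation. Only the points where the multilinear form has modulus close to one then contribute.

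Call two laws \emph{equivalent} if they differ by a permutation of the values in each coordinate. For an abelian group $G$, let $\mu_G$ be uniform on the solutions of $x_1+x_2+x_3=0$. A \emph{linear law} is the law of $(a_iU+b_iV)_{i\leq d}$, where $U,V$ are independent and uniform in $\Z_n$, and $a_ib_j-a_jb_i$ is a unit whenever $i\neq j$. For prime $n$, these are the uniform laws on two-dimensional generalized Reed--Solomon codes.

Our answer to Problem~\ref{prob} is as follows.

\begin{theorem}\label{thm:main}
Fix $d\geq3$ and let $n$ be sufficiently large.
\begin{enumerate}
\item If $n$ is prime, every maximizer of $H$ is equivalent to a linear law, and
\[
 \max H=d\gamma-\binom d2\gamma^2+\binom d3P(\mu_{\Z_n})
 -\binom d4\bigl(e^{-3/2}+o(1)\bigr)n^3\gamma^4 .
\]
\item If $d=3$ and $n\not\equiv2\pmod4$, every maximizer is equivalent to $\mu_G$ for an abelian group $G$ of order $n$.
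\end{enumerate}
\end{theorem}

Thus for $d=3$ and large prime $n$ the maximizer is unique up to equivalence. Part (2) also shows that, in those orders, a Latin square with the largest number of transversals is isotopic to an abelian group table. We do not determine which linear law is best when $d\geq4$, and we do not treat the remaining orders.

All the intersection probabilities of a linear law can be evaluated.

\begin{theorem}\label{thm:linear}
Fix $d\geq3$, and suppose that every prime factor of $n$ is at least $d$. Then every linear law on $\Z_n^d$ satisfies
\[
 P(\mu)=(1+o(1))\Bigl(\frac n{\sqrt e}\Bigr)^{\binom{d-1}2}\gamma^d .
\]
In particular, for $\gcd(n,6)=1$,
\[
 T(n)=\bigl(e^{-3/2}+o(1)\bigr)\frac{n!^3}{n^{2n-3}} .
\]
\end{theorem}

The case $d=3$ is the theorem of \cite{EMM1}. Both results come from one general statement. Let $X=(X_1,\ldots,X_d)$ have law $\mu$, let $\mu_S$ be the law of $X_S=(X_i)_{i\in S}$, and put
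\[
 K(u)=\E\prod_{i=1}^du_i(X_i),\qquad
 \kappa=\frac{n^2}2\sum_{|S|\geq3}(-1)^{|S|}\sum_x\mu_S(x)^2,
\]
where $u_i:[n]\to\mathbb C$. For pairwise uniform $\mu$ and small $\delta$, the points with all $|u_i|\leq1$ and $|K(u)|\geq1-\delta$ fall into well-separated clusters. In Section~\ref{sec:prelim} we choose a unimodular maximizer $\chi$ in each cluster, with $\lambda_\chi=K(\chi)>0$, and call it a \emph{character}. Let $\X$ be the set of characters, and set
\[
 f_{\chi,i}(y)=\lambda_\chi^{-1}\,\E\Bigl[\prod_{j\neq i}\chi_j(X_j)\Bigm|X_i=y\Bigr].
\]
If $\lambda_\chi=1$, then $f_{\chi,i}=\overline{\chi_i}$.

\begin{theorem}[Character formula]\label{thm:formula}
Fix $d\geq3$ and a sufficiently small $\delta>0$. Uniformly over all pairwise uniform laws on $[n]^d$,
\[
 \frac{P(\mu)}{\gamma^d}
 =e^{\kappa}\sum_{\chi\in\X}\lambda_\chi^n\prod_{i=1}^d\prod_{y=1}^nf_{\chi,i}(y)
 +o\Bigl(\sum_{\chi\in\X}\lambda_\chi^{n/4}\Bigr).
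\]
\end{theorem}

Several ideas are borrowed. The division into character contributions and a negligible remainder, with a constant coming from doubled cells, follows \cite{EMM1,EMM2,EMM3}. Low-entropy sets of gradients come from nonlinear large deviations \cite{CD}, the sampling argument that bounds their entropy is in the spirit of \cite{KT}, and Lemma~\ref{lem:product} uses an energy increment as in \cite{FK}. The vertex transformation in Section~\ref{sec:local} is a form of the loop series \cite{CC}.

Section~\ref{sec:prelim} defines the characters and collects quoted results. Section~\ref{sec:coefficient} proves the coefficient bound, and Sections~\ref{sec:reduction} and~\ref{sec:local} deduce Theorem~\ref{thm:formula}. Section~\ref{sec:linear} treats linear laws. Section~\ref{sec:three} proves a rigidity statement in dimension three, and Section~\ref{sec:completion} identifies the maximizers. The appendix contains a lemma on nets of prime order.

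\section{Preliminaries and the set of characters}\label{sec:prelim}

The dimension $d$ is fixed and $n\to\infty$. Constants $C$ depend only on $d$, and all $o(\cdot)$ terms are uniform in the law. Note that $\gamma=e^{-n+O(\log n)}$. For $w:[n]\to\mathbb C$, write $\av w$ for its average and $\|w\|_2^2=\av|w|^2$. For a polynomial $F$, let $\|F\|$ be its maximum modulus on the closed unit polydisc $\D$. Every coefficient of $F$ has modulus at most $\|F\|$. The unnormalized Euclidean, $\ell^1$, Frobenius and operator norms are $|\cdot|$, $|\cdot|_1$, $|\cdot|_F$ and $|\cdot|_\op$.

The variables $u_i(y)$ are indexed by the \emph{vertices} $v=(i,y)$ of $V=[d]\times[n]$. A \emph{cell} $x\in[n]^d$ is regarded as a set of $d$ vertices. With $u^T=\prod_{v\in T}u_v$, we have
\[
 P(\mu)=[u^V]K^n,\qquad
 P^x(\mu):=\frac1n\frac{\partial P}{\partial\mu(x)}=[u^{V\setminus x}]K^{n-1}.
\]
To treat both at once, let $Z$ be either empty or a cell, and let $m=n$ or $m=n-1$ accordingly.

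\subsection{Characters}

Let $\mu$ be pairwise uniform. For $u,u'\in\D$, put
\[
 J(u)=\prod_i\av u_i,\qquad \eta(u)=1-|K(u)|,\qquad \tau(u,u')=1-|J(u\overline{u'})| .
\]

\begin{lemma}\label{lem:cluster}
There is $\tau_0=\tau_0(d)\in(0,1)$ such that the following hold on $\D$.
\begin{enumerate}
\item $\eta(u\overline{u'})\leq2\eta(u)+2\eta(u')$ and $\tau(u,u'')\leq2d\bigl(\tau(u,u')+\tau(u',u'')\bigr)$.
\item If $\tau=\tau(u,u')\leq\tau_0$, then $|K(u\overline{u'})-J(u\overline{u'})|\leq\tau/2$ and $\tau\leq4\eta(u)+4\eta(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vectors in the unit ball of a Hilbert space satisfy
\[
 1-|\langle a,c\rangle|\leq2(1-|\langle a,b\rangle|)+2(1-|\langle b,c\rangle|).
\]
To see this, make them unit vectors by adding orthogonal coordinates, rotate their phases, and use the triangle inequality. Applied in $L^2(\mu)$ with $b=1$, and then in each coordinate, this gives (1).

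For (2), write $u_i\overline{u_i'}=a_i+w_i$ with $a_i$ constant and $\av w_i=0$. Then $|w_i|\leq2$ and $\|w_i\|_2^2\leq2\tau$. In the expansion of $K$, the terms with exactly one or two factors $w_i$ vanish. Those with at least three are $O(\tau^{3/2})$, since
\[
 \E|w_i(X_i)w_j(X_j)w_k(X_k)|\leq\|w_i\|_2\|w_j\|_2\|w_k\|_2 .
\]
This proves the first assertion for small $\tau_0$. It gives $\eta(u\overline{u'})\geq\tau/2$, and (1) gives the second.
\end{proof}

Let $\delta\leq\tau_0/(32d)$. On $\{\eta\leq\delta\}$, the conditions $\tau\leq\tau_0$ and $\tau\leq8\delta$ coincide. They define an equivalence relation: transitivity follows from (1), and reflexivity from $|K(u)|\leq\|u_i\|_2$. Its classes are compact and relatively open. These are the \emph{clusters}.

In each cluster choose a maximizer $\chi$ of $|K|$, rotated so that $\lambda=K(\chi)>0$. With the other arguments fixed, $K$ is the linear form $u_i\mapsto\lambda\av(f_iu_i)$, where $f_i=f_{\chi,i}$. Moving $\chi_i$ along a segment to a unimodular function whose product with $f_i$ is nonnegative does not decrease $\operatorname{Re}K$, so it does not leave the cluster. We may therefore take $\chi$ unimodular, and maximality forces $p_i:=\chi_if_i\geq0$. With $\eta=1-\lambda$ and $\omega=\prod_i\chi_i(X_i)$,
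\begin{equation}\label{eq:p}
 \av p_i=1,\quad 0\leq p_i\leq\lambda^{-1},\quad \av|p_i-1|\leq4\eta,\quad \E|\omega-1|^2=2\eta .
\end{equation}
The cluster of the constant $1$ gives the trivial character, for which $\lambda=1$.

\subsection{Quoted inequalities}

\begin{theorem}[Schrijver, Gurvits]\label{thm:SG}
If $B=(b_{xy})$ is doubly stochastic of order $n$, then for every column $y$,
\[
 \per B\geq\exp\Bigl(-n+\tfrac12|B|_F^2\Bigr),\qquad
 \per B\geq\gamma\exp\Bigl(\tfrac12\sum_x(b_{xy}-1/n)^2\Bigr).
\]
\end{theorem}

\begin{proof}
The bound $\per B\geq\prod_{x,y}(1-b_{xy})^{1-b_{xy}}$ is derived in \cite{Gur11} from Schrijver's inequality. The bound
\[
 \per B\geq\frac{(n-1)!}{(n-1)^{n-1}}\prod_x(1-b_{xy})^{1-b_{xy}}
\]
is the uniqueness step in Gurvits's proof of the van der Waerden theorem \cite{Gur08,LS}. Now use that $(1-t)\log(1-t)$ has second derivative at least $1$.
\end{proof}

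Let $\zeta$ be a vector of $n$ independent centered real variables bounded by $2$. For $q\geq1$ and $n\times n$ matrices $A,A_y$, concentration for convex Lipschitz functions \cite{BLM} and the matrix Hoeffding inequality \cite{Tropp} give
\begin{align}
 \bigl\||A\zeta|\bigr\|_{L^q}&\leq C\bigl(|A|_F+\sqrt q\,|A|_\op\bigr),\label{eq:M1}\\
 \Bigl\|\Bigl|\sum_y\zeta_yA_y\Bigr|_\op\Bigr\|_{L^q}&\leq C\sqrt{q+\log n}\,\Bigl(\sum_y|A_y|_\op^2\Bigr)^{1/2}.\label{eq:M2}
\end{align}
The second also holds for standard Gaussian variables. If $\zeta',\zeta''$ are independent copies of $\zeta$, then \eqref{eq:M1} gives $\|a\cdot\zeta\|_{L^q}\leq C\sqrt q\,|a|$ and $\|\zeta\cdot A\zeta'\|_{L^q}\leq Cq|A|_F$.

\begin{lemma}\label{lem:cubic}
If $|a(x,y,z)|\leq\nu(x,y,z)$ for a pairwise uniform law $\nu$, then
\[
 \Bigl\|\sum a(x,y,z)\zeta_x\zeta'_y\zeta''_z\Bigr\|_{L^q}\leq C\bigl(\sqrt q/n+(q/n)^{3/2}\bigr).
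\]
\end{lemma}

\begin{proof}
The slices $A_z=a(\cdot,\cdot,z)$ have absolute row and column sums at most $n^{-2}$, so $|A_z|_\op\leq n^{-2}$. The matrix $A=\sum_z\zeta''_zA_z$ has entries of modulus at most $2n^{-2}$, so $|A|_F\leq2/n$. Integrating successively in $\zeta,\zeta',\zeta''$ gives the bound $C\sqrt q\,\bigl(n^{-1}+\sqrt{q(q+\log n)}\,n^{-3/2}\bigr)$. This implies the claim, both for $q\geq\log n$ and for $q<\log n$.
\end{proof}

\section{A coefficient bound for short sums of powers}\label{sec:coefficient}

In this section there are $m$ variables, and $\mathrm c(F)$ is the coefficient of $u_1\cdots u_m$ in $F$. A linear form is \emph{flat} if it equals $\av(au)$ for some $a$ with all $|a_y|\leq1$. The \emph{mass} of a linear combination is the sum of the moduli of its coefficients.

\begin{proposition}\label{prop:coefficient}
For all $\epsilon\in(0,1)$ and $L\geq1$ there is $c>0$ such that the following holds for large $m$. If $\ell_1,\ldots,\ell_N$ are flat, $N\leq e^{cm}$, and $F=\sum_\alpha c_\alpha\ell_\alpha^m$, then
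\[
 |\mathrm c(F)|\leq e^{-(1-\epsilon)m}\|F\|+e^{-Lm}\sum_\alpha|c_\alpha| .
\]
\end{proposition}

The point is that $\|F\|$ retains the cancellation among the powers. We begin with products. Given $M$, write $m=k_1+\cdots+k_M$ with the $k_j$ as equal as possible.

\begin{lemma}\label{lem:product}
For all $\epsilon\in(0,1)$ and $L\geq1$ there is $M$ such that the following holds for large $m$. For $j\leq M$, let $F_j$ be a combination of $k_j$th powers of flat forms, of mass at most $A_j$, where $A_j\geq1$. If all $\|F_j\|\leq1$ and $\prod_jA_j\leq e^{Lm}$, then $|\mathrm c(F_1\cdots F_M)|\leq e^{-(1-\epsilon)m}$.
\end{lemma}

\begin{proof}
Choose $\theta$ small in terms of $\epsilon$, and put $\theta_1=3\theta+\theta\log(1/\theta)$ and $\theta_2=\theta^2/L$. Then choose $M$ large. Call $j$ \emph{heavy} if $A_j>e^{Lm/(\theta M)}$. There are at most $\theta M$ heavy factors, and we leave them unchanged.

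We expand the other factors one at a time. Each branch of the expansion carries a partition of $[m]$, initially trivial. Let $\Pi$ be the operator that averages over its parts. A form $F$ of degree $k$ splits as $F^{\rm lo}+F^{\rm hi}$, where
\[
 F^{\rm lo}(u)=\Psi_F(u,u),\qquad
 \Psi_F(w,u)=\sum_{s\leq\theta k}[z^s]F\bigl(\Pi w+z(u-\Pi w)\bigr).
\]
The polynomial $\Psi_F$ has degree at most $\theta k$ in $u$. Cauchy's estimate on $|z|=\theta$ gives
\[
 \|\Psi_F\|\leq(k+1)(1+2\theta)^k\theta^{-\theta k}\|F\|\leq e^{\theta_1k}\|F\| .
\]
At step $j$, one branch takes the \emph{low factor} $F_j^{\rm lo}$ and keeps the partition. The remainder $F_j^{\rm hi}$ is a combination, of mass at most $A_j$, of \emph{high factors}
\[
 (\ell^{k})^{\rm hi}=\sum_{s>\theta k}\binom ks\ell(\Pi u)^{k-s}\ell(u-\Pi u)^s,
 \qquad k=k_j,\quad \ell=\av(a\,\cdot).
\]
In the branch of such a factor, refine the partition so that the values of $a$ on each part have diameter at most $1/M$. The number of parts stays bounded in terms of $M$. If $\Pi'$ is the new operator, then on $\D$,
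\[
 |(\ell^k)^{\rm hi}|\leq2^ky_j^{\theta k},\qquad
 y_j:=|\ell(u-\Pi u)|\leq\min\bigl\{1,\ \|\Pi'u-\Pi u\|_2+1/M\bigr\}.
\]
Along a branch the increments $\Pi'u-\Pi u$ are orthogonal. Hence $\sum y_j^2\leq4$.

Consider first a branch with $b\geq\theta_2M$ high factors. By AM--GM, $\prod y_j\leq(2/\sqrt b)^b$. Since $k_j\geq m/(2M)$, for large $M$ we obtain
\[
 \prod y_j^{\theta k_j}\leq\bigl(2/\sqrt{\theta_2M}\bigr)^{\theta\theta_2m/2}\leq e^{-(L+5)m}.
\]
All branches together have mass at most $2^Me^{Lm}$. So these branches sum to a polynomial of norm at most $e^{-2m}$.

The remaining branches have total mass at most $2^Me^{L\theta_2m/\theta}=2^Me^{\theta m}$. Fix one, and let $\Pi_*$ be its final operator. Since $\Pi=\Pi\Pi_*$ at every step, the product of its factors is $\Psi(\Pi_*u,u)$, where $\Psi(w,u)$ has degree at most $5\theta m$ in $u$ and $\|\Psi\|\leq e^{2\theta_1m}$. Here the heavy and high factors are regarded as polynomials in $u$ alone.

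Expand $\Psi$ in monomials of $u$. Only the squarefree monomials $u^T$ matter, and there are $e^{O(\theta_1m)}$ of them. The coefficient of $u^T$, evaluated at $w=\Pi_*u$, is a polynomial of norm at most $\|\Psi\|$ in the averages of $u$ over the parts $Q$. Exactly one monomial in these averages contains $u^{[m]\setminus T}$. The contribution of $T$ is therefore at most
\[
 \|\Psi\|\prod_Q\frac{|Q\setminus T|!}{|Q|^{|Q\setminus T|}}\leq\|\Psi\|\,m^{O_M(1)}e^{-(1-5\theta)m}.
\]
Thus $|\mathrm c(F_1\cdots F_M)|\leq e^{-m+O(\theta_1m)}$ with an absolute implied constant, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coefficient}]
Normalize $\sum|c_\alpha|=1$. Take $M$ from Lemma~\ref{lem:product} with parameters $\epsilon/2$ and $L+2$, and put $c=\epsilon/(8M)$.

By John's theorem, the span of the forms $\ell_\alpha^{k_j}$ has a Hilbert norm with $\|\cdot\|\leq\|\cdot\|_*\leq N\|\cdot\|$. The singular value decomposition gives an orthonormal basis $(F_{j\beta})_\beta$ with
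\[
 \ell_\alpha^{k_j}=\sum_\beta a_{j\alpha\beta}\,\sigma_{j\beta}F_{j\beta},\qquad
 F_{j\beta}=\sigma_{j\beta}^{-1}\sum_\alpha\overline{a_{j\alpha\beta}}\,\ell_\alpha^{k_j},
\]
where $|a_{j\alpha\beta}|\leq1$ and $0<\sigma_{j\beta}\leq N^2$. Thus $\|F_{j\beta}\|\leq1$, and $F_{j\beta}$ has mass at most $N^2/\sigma_{j\beta}$. Write
\[
 \widetilde F(u^1,\ldots,u^M):=\sum_\alpha c_\alpha\prod_j\ell_\alpha(u^j)^{k_j}
 =\sum_{\beta_1,\ldots,\beta_M}b_{\beta}\prod_jF_{j\beta_j}(u^j).
\]
Then $|b_\beta|\leq\prod_j\sigma_{j\beta_j}$.

There is a second bound on $b_\beta$. The coefficient of $\prod z_j^{k_j}$ in $F(\sum_jz_jk_ju^j/m)$ is $\widetilde F$ times
\[
 \frac{m!}{\prod k_j!}\prod_j(k_j/m)^{k_j}\geq(m+1)^{-M}.
\]
So $\|\widetilde F\|\leq(m+1)^M\|F\|$. The coordinate functionals of each basis have norm at most $N$ with respect to $\|\cdot\|$. Applying them successively gives $|b_\beta|\leq N^M(m+1)^M\|F\|$.

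Now set all $u^j=u$, which recovers $F$. There are at most $N^M$ terms. Those with $\prod\sigma_{j\beta_j}\leq e^{-(L+1)m}$ contribute at most $e^{-Lm}$ in total, by the first bound. Lemma~\ref{lem:product} applies to every other term, and the second bound completes the proof.
\end{proof}

\begin{corollary}\label{cor:measure}
Let $\mathcal D$ be a set of flat forms that is covered by $e^{o(m)}$ balls of radius $o(1)$ in $\|\cdot\|$. For fixed $\epsilon,L$ and large $m$, there is a complex measure $\rho$ on $\D$ of total variation at most $e^{-(1-\epsilon)m}$ such that
\[
 \Bigl|\mathrm c(\ell^m)-\int\ell^m\,d\rho\Bigr|\leq e^{-Lm}\qquad(\ell\in\mathcal D).
\]
\end{corollary}

\begin{proof}
Take the centers in $\mathcal D$, and let $r=o(1)$ be the radius. Choose $t=o(m)$ with $t\log(1/r)/m\to\infty$. If $\ell_0$ is the center for $\ell$, the binomial theorem shows that $\ell^m$ is within $2^mr^t$ of a polynomial $Q_\ell$ equal to $\ell_0^{m-t}$ times a form of degree $t$. The $Q_\ell$ span a space of dimension $N\leq e^{o(m)}\binom{m+t}t=e^{o(m)}$.

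Choose among them a basis $Q_{\ell_1},\ldots,Q_{\ell_N}$ whose determinant has at least half the supremal modulus. By Cramer's rule, each $\ell^m$ is within $(2N+1)2^mr^t$ of a combination of the $\ell_\alpha^m$ with coefficients of modulus at most $2$. This error is smaller than any fixed exponential.

Proposition~\ref{prop:coefficient}, used with $L+1$, bounds the functional $(c_\alpha)\mapsto\mathrm c(F)$ by a sum of two seminorms. By Hahn--Banach it is a sum of two functionals, one bounded by each seminorm. The first is integration of $F$ against a measure $\rho$ of the required size. The error at each $\ell_\alpha^m$ is then at most $e^{-(L+1)m}$, and the claim follows.
\end{proof}

\section{The reduction to characters}\label{sec:reduction}

Call a law \emph{spread} if $\mu_i(y)\leq2/n$ and $\sum_x\mu_{ij}(x)^2\leq n^{-3/2}$ for all $i\neq j$ and all $y$. Pairwise uniform laws are spread. A \emph{gradient} is a linear form obtained from $K$ by fixing $d-1$ of its arguments in the polydisc.

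\begin{lemma}\label{lem:entropy}
The gradients of a spread law are covered by $e^{o(n)}$ balls of radius $o(1)$ in $\|\cdot\|$.
\end{lemma}

\begin{proof}
Let $\ell$ be the gradient in coordinate $i$ at $u$, and put $\theta=1/\log n$. Replace the fixed values $u_v$ by independent random variables in $\{0,\pm2/\theta,\pm2\sqrt{-1}/\theta\}$ that have mean $u_v$ and are nonzero with probability at most $\theta$. The resulting form $\ell'$ has mean $\ell$. Two cells through the same vertex $(i,y)$ give independent terms unless they share another vertex. The norm of a linear form is the $\ell^1$ norm of its coefficients, so
\[
 \E\|\ell'-\ell\|^2\leq Cn\,\theta^{-2d}\sum_{j\neq i}\sum_x\mu_{ij}(x)^2=o(1).
\]
Some outcome therefore has $\|\ell'-\ell\|=o(1)$ and at most $3d\theta n$ nonzero values. There are $e^{o(n)}$ outcomes with so few nonzero values.
\end{proof}

Call a $d$-linear form $G$ \emph{admissible} if fixing any $d-1$ arguments in the polydisc gives $z\ell+z'\ell'$, with gradients $\ell,\ell'$ and $|z|,|z'|\leq2$.

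\begin{proposition}\label{prop:transfer}
Let $\mu$ be spread, and let $F$ be a combination, of mass $e^{o(n)}$, of $m$th powers of admissible forms. Then
\[
 |[u^{V\setminus Z}]F|\leq\gamma^de^{o(n)}\bigl(\|F\|+e^{-n}\bigr).
\]
In particular, $P(\mu)\leq\gamma^de^{o(n)}$.
\end{proposition}

\begin{proof}
Set the variables in $Z$ equal to zero, so that $m$ variables remain in each coordinate. The forms $(z\ell+z'\ell')/8$ in coordinate $i$ satisfy the hypothesis of Corollary~\ref{cor:measure}. Let $\rho_i$ be the resulting measure, with $L=d+4$.

Extracting the coefficient in coordinate $i$ is integration against a measure of total variation one on the torus. Replace these $d$ measures by the $\rho_i$, one at a time. The total error is at most $e^{o(n)}8^me^{-Lm}$, and the final integral has modulus at most $e^{-d(1-\epsilon)m}\|F\|$. Since $\epsilon$ is arbitrary, this proves the bound. For the last assertion, take $F=K^n$.
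\end{proof}

Now let $\mu$ be pairwise uniform. Fix a small $\varepsilon=\varepsilon(d)>0$, and take $\delta$ small in terms of $\varepsilon$. For a character $\chi$, define
\begin{gather*}
 B_\chi(u)=\lambda_\chi\prod_i\av(f_{\chi,i}u_i),\qquad D_\chi=K-B_\chi,\\
 \Omega_\chi=\sum_{s\leq\varepsilon n}\binom msB_\chi^{m-s}D_\chi^s .
\end{gather*}

\begin{proposition}\label{prop:reduction}
There is $c>0$, depending only on $d,\varepsilon,\delta$, such that for large $n$,
\[
 \Bigl|[u^{V\setminus Z}]\Bigl(K^m-\sum_{\chi\in\X}\Omega_\chi\Bigr)\Bigr|\leq\gamma^de^{-cn}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:p}, $\av|\overline{\chi_i}-\lambda f_i|=\eta\leq\delta$. So two characters whose gradients are $o(1)$-close in every coordinate lie in the same cluster. Lemma~\ref{lem:entropy} gives $|\X|\leq e^{o(n)}$.

For $|z|=1$, the form $B_\chi+zD_\chi=zK+(1-z)B_\chi$ is admissible. Averaging over roots of unity writes $\Omega_\chi$ as a combination of the $m$th powers of these forms, with mass at most $n$. By Proposition~\ref{prop:transfer}, it remains to show that $K^m-\sum\Omega_\chi$ is exponentially small on $\D$.

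Let $u\in\D$, $w=u\overline\chi$ and $\tau=\tau(u,\chi)$. By \eqref{eq:p},
\[
 K(u)=K(w)+O(\sqrt\delta),\qquad B_\chi(u)=J(w)+O(\sqrt\delta).
\]
Put $\tau_1=\tau_0/(4d)$. If $\tau>\tau_1$, then $|B_\chi(u)|\leq1-\tau_1/2$ and $|D_\chi(u)|\leq2$. Hence $\Omega_\chi(u)$ is exponentially small, because $\varepsilon$ is small. If $\tau\leq\tau_1$, Lemma~\ref{lem:cluster}(2) gives $|B_\chi(u)|+2|D_\chi(u)|\leq1+C\sqrt\delta$. Therefore
\[
 |K(u)^m-\Omega_\chi(u)|\leq2^{-\varepsilon n}(1+C\sqrt\delta)^n,
\]
which is exponentially small by the choice of $\delta$.

By Lemma~\ref{lem:cluster}(1), at most one character has $\tau\leq\tau_1$. If none does, then $u$ lies in no cluster and $|K(u)|^m\leq(1-\delta)^m$.
\end{proof}

\section{The contribution of one character}\label{sec:local}

\begin{proposition}\label{prop:local}
Uniformly in $\chi\in\X$,
\[
 \gamma^{-d}[u^{V\setminus Z}]\Omega_\chi=e^\kappa\lambda_\chi^m\prod_{v\notin Z}f_{\chi,v}+o(\lambda_\chi^{n/4}).
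\]
\end{proposition}

\begin{proof}
Drop the subscript $\chi$ and substitute $u=\chi w$. This multiplies the coefficient by $\prod_{v\notin Z}\chi_v$ and replaces $f$ by $p$. So we may assume that
\[
 K(w)=\E\,\omega\prod_iw_i(X_i),\qquad B(w)=\lambda\prod_i\av(p_iw_i).
\]
We must evaluate $\sum_{s\leq\varepsilon n}T_s$, where $T_s=\gamma^{-d}\binom ms[w^{V\setminus Z}]B^{m-s}D^s$.

\smallskip
\emph{An exact expansion.}
For a monomial $w^\alpha$ of degree $s$ in each coordinate,
\[
 \gamma^{-d}[w^{V\setminus Z}]\,w^\alpha B^{m-s}=\lambda^{m-s}\beta_s^d\prod_vg_v(\alpha_v),
 \qquad\beta_s=\frac{(m-s)!}{\gamma\,n^{m-s}}.
\]
Here the sequence $g_v(0),g_v(1),\ldots$ is $p_v,1,0,0,\ldots$ for $v\notin Z$, and $1,0,0,\ldots$ for $v\in Z$. We have $\beta_s\leq e^{s+1}$, and $\beta_s\to1$ for fixed $s$.

Put $c_v(j)=(-1)^j(p_v-j)$ for $v\notin Z$, and $c_v(j)=(-1)^j$ for $v\in Z$. Then $g_v(a)=\sum_j\binom ajc_v(j)$. So if $\mathcal L$ is the linear functional with $\mathcal L(t^\alpha)=\prod_vc_v(\alpha_v)$, then
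\begin{equation}\label{eq:Ts}
 T_s=\binom ms\lambda^{m-s}\beta_s^d\,\mathcal L\bigl[D(1+t)^s\bigr].
\end{equation}

An \emph{edge} is a set $x_S$ of vertices, one from each coordinate in some $S\subseteq[d]$. We have $D(1+t)=\sum a(x_S)t^{x_S}$, where
\[
 a(x_S)=\mu_S(x_S)\,\E[\omega\mid X_S=x_S]-\lambda n^{-|S|}\prod_{v\in x_S}p_v .
\]
These coefficients vanish for $|S|\leq1$. For each $S$ with $|S|=2$, they form a matrix of Frobenius norm at most $C\sqrt\eta/n$, by \eqref{eq:p}. For $|S|\geq3$ they satisfy $|a|\leq C\nu_S$, where $\nu$ is the average of $\mu$ and the uniform law. The law $\nu$ is pairwise uniform, so $\nu_S\leq n^{-2}$.

\smallskip
\emph{A uniform bound.}
Put $b_v=|c_v(1)|$. Then $0\leq b_v\leq1$ and $\av b_i\leq4\eta+1/n$. Let the $\zeta_v$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. They are centered, and $\E\zeta_v^j\geq1$ for $j\geq2$.

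Since $p_v\leq e^{p_v-1}$ and $\sum_v(p_v-1)=0$, the product of $c_v(0)$ over all but $j$ vertices is at most $e^{j+d}$. Also $|c_v(j)|\leq j$ for $j\geq2$. Hence
\begin{equation}\label{eq:majorant}
 |\mathcal L(t^\alpha)|\leq C^{|\alpha|+1}\,\E(\zeta+b)^\alpha .
\end{equation}
Consequently $|T_s|\leq C^{s+1}\lambda^n\,\E Y^s/s!$, where
\[
 Y=n\sum|a(x_S)|\prod_{v\in x_S}(\zeta_v+b_v).
\]

Split $Y$ into boundedly many pieces, according to $S$ and to the coordinates that carry $\zeta$ rather than $b$. Let $q\geq1$ and $\theta^2=\eta+q/n$. A piece with at least three coordinates carrying $\zeta$ has $L^q$ norm at most $C(\sqrt q+n\theta^3)$. This follows from Lemma~\ref{lem:cubic} after conditioning on all but three of them.

For any other piece, choose two coordinates of $S$ that include those carrying $\zeta$, and sum out the rest against $b$. This leaves a matrix $A$ with $|A|_F\leq C\theta/n$. Indeed, this was noted above for $|S|=2$, and otherwise the entries are at most $Cn^{-2}\E_\nu[b_k(X_k)\mid X_i,X_j]$ for a third coordinate $k$. Since $|b_i|\leq C\sqrt n\,\theta$ and $\sqrt q\leq\sqrt n\,\theta$, the piece has $L^q$ norm at most $Cn\cdot n\theta^2|A|_F\leq Cn\theta^3$.

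Taking $q=s$, we find for $1\leq s\leq\varepsilon n$ that
\begin{equation}\label{eq:dominated}
 |T_s|\leq C\lambda^n\Bigl(\frac C{\sqrt s}+C\sqrt{\frac sn}+\frac{Cn\eta^{3/2}}s\Bigr)^s
 \leq C\,2^{-s}\lambda^{n/2}.
\end{equation}
The last step uses $(y/s)^s\leq e^y$ and the smallness of $\varepsilon$ and $\delta$. The final bound also holds for $s=0$.

If $n\eta\geq\log n$, this proves the proposition, because $\kappa$ is bounded and $\lambda^{n/2}=o(\lambda^{n/4})$. So assume $n\eta<\log n$. By \eqref{eq:dominated}, it is enough to evaluate $T_s$ for each fixed $s$ with error $o(\lambda^n)$.

\smallskip
\emph{The terms of fixed order.}
Let $Y_0$ be the sum of the pieces with $|S|\geq3$ and no factor $b$. It has bounded moments, and we claim that $\|Y-Y_0\|_{L^s}=o(1)$. Pieces with at most two factors $\zeta$ have norm $O(n\theta^3)=o(1)$. A piece with at least three factors $\zeta$ and a factor $b_k$ has bounded moments, and its second moment is $O(\av b_k)=o(1)$ because $\nu_S\leq n^{-2}$. H\"older's inequality gives the claim.

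Expand $(nD(1+t))^s$ over $s$-tuples of edges. Each tuple contributes at least as much to $\E Y^s$ as to $\E Y_0^s$. It contributes nothing to $\E Y_0^s$ if it has an edge of size two or a vertex of degree one. By \eqref{eq:majorant}, such tuples contribute $o(1)$ in total under $\mathcal L$.

In the remaining tuples, all edges have size at least three and all covered vertices have degree at least two. Fix the incidence pattern of a connected component, and order its edges so that each after the first meets an earlier one. Sum the weight $n\nu_S$ of an edge over its new vertices. The result is $n$ for the first edge, at most $1$ if one vertex is old, and at most $1/n$ if at least two are old. In the last edge every vertex is old.

If the component has at least three edges, we can arrange a second factor $1/n$. If two edges share two vertices, begin the order with them. Otherwise the penultimate edge shares at most one vertex with the last, so it has two old vertices. Such components thus have total weight $O(1/n)$. The only other component is a doubled edge, which has total weight $O(1)$.

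So only disjoint unions of doubled edges survive, and $s=2j$ is even. On such a union, $\mathcal L$ equals $\prod_{v\notin Z}p_v$ times a sign $(-1)^{|S|}$ for each doubled edge, with error $O(\sum b_v)$, the sum being over covered vertices. Since $n^2\nu_S^2\leq\nu_S$, these errors total $o(1)$, and dropping the disjointness condition costs $O(1/n)$. Finally, for $|S|\geq3$,
\[
 n^2\sum a(x_S)^2=n^2\sum\mu_S(x_S)^2+O\bigl(\E|\omega-1|+1/n\bigr).
\]
There are $(2j-1)!!$ pairings of the $s$ positions. By \eqref{eq:Ts},
\[
 T_{2j}=\frac{\kappa^j}{j!}\,\lambda^m\prod_{v\notin Z}p_v+o(\lambda^n),\qquad T_{2j+1}=o(\lambda^n).
\]
Summing over $j$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Combine Propositions~\ref{prop:reduction} and~\ref{prop:local}. The term $e^{-cn}$ is absorbed by the error of the trivial character, so
\begin{equation}\label{eq:formula}
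 \gamma^{-d}[u^{V\setminus Z}]K^m=e^\kappa\sum_{\chi\in\X}\lambda_\chi^m\prod_{v\notin Z}f_{\chi,v}
 +o\Bigl(\sum_{\chi\in\X}\lambda_\chi^{n/4}\Bigr).
\end{equation}
The theorem is the case $Z=\varnothing$.
\end{proof}

\section{Linear laws and toroidal queens}\label{sec:linear}

Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. A map from an abelian group to $\mathbb R/\Z$ is a polynomial of degree at most $k$ if all its $(k+1)$-fold differences vanish. We use the following theorem of Eisner and Tao \cite[Theorem~1.1]{ET}. If $|u|\leq1$ on a finite abelian group and the Gowers norm satisfies $\|u\|_{U^{k+1}}\geq1-\delta$, then $\av|u-e(Q)|\leq\delta'$ for a polynomial $Q$ of degree at most $k$. Here $\delta'$ depends only on $k$ and $\delta$, and tends to zero with $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $L_i=a_iU+b_iV$. We first show that every character has $\lambda=1$.

Fix $i$. For each $j\neq i$, choose a vector $w_j\in\Z_n^2$ with $L_j(w_j)=0$ and $L_i(w_j)=1$. Shifting by $\sum h_jw_j$ and applying Cauchy--Schwarz once for each $h_j$ gives the usual bound $|K(u)|\leq\|u_i\|_{U^{d-1}}$. So if $\eta(u)\leq\delta$, each $u_i$ is close to some $e(Q_i)$ with $\deg Q_i\leq d-2$. The polynomial $Q=\sum Q_i\circ L_i$ then has $|\E e(Q)|$ close to $1$.

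For small $\delta$, such a polynomial is constant. This follows by induction on the degree: its differences are constant, so $e(Q)$ is a multiple of a group character, and its mean is nonzero. Thus each cluster contains a tuple $(e(Q_i))$ with $Q$ constant. By Lemma~\ref{lem:cluster}(2), a point with $\eta=0$ in a given cluster is unique up to constant factors.

It remains to count these tuples. Since $(d-2)!$ is a unit, subtracting leading terms shows that, up to a constant,
\[
 Q_i(x)=\frac1n\sum_{j=1}^{d-2}c_{ij}x^j
\]
for unique $c_{ij}\in\Z_n$. By interpolation at $0,\ldots,d-2$, the sum $Q$ is constant exactly when $\sum_ic_{ij}L_i^j$ is the zero form for each $j$. By the Vandermonde determinant, any $j+1$ of the $L_i^j$ form a basis of the binary forms of degree $j$. Hence
\[
 |\X|=\prod_{j=1}^{d-2}n^{d-j-1}=n^{\binom{d-1}2}.
\]

For $1\leq j\leq d-2$ there is a unit $g$ such that $g^j-1$ is a unit, since $j<p-1$ for every prime $p\mid n$. Substituting $gx$ for $x$ gives $\sum_xx^j=0$ in $\Z_n$. The constant factors in $\chi$ have product $1$, because $K(\chi)=1$. So every term of the sum in Theorem~\ref{thm:formula} equals $1$. Each $\mu_S$ with $|S|\geq2$ is uniform on $n^2$ points, and therefore
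\[
 2\kappa=\sum_{j\geq3}(-1)^j\binom dj=-\binom{d-1}2 .
\]
This proves the first formula. For the forms $U,V,U+V,U-V$ we have $P(\mu)=n!\,T(n)/n^{2n}$, which gives the second.
\end{proof}

\section{Rigidity in dimension three}\label{sec:three}

In this section $\mu$ is pairwise uniform on $[n]^3$. Put $k=n^2\sum\mu(x)^2\leq1$, so that $\kappa=-k/2$. Let $\X_2$ be the set of characters with $\eta\leq(\log n)^2/n$.

\begin{lemma}\label{lem:count}
We have $|\X|\leq n^C$ and $|\X_2|\leq(1+o(1))kn$. Consequently
\begin{equation}\label{eq:upper}
 \gamma^{-3}P(\mu)\leq e^{-k/2}\sum_{\chi\in\X_2}\lambda_\chi^n+o(n)\leq(e^{-1/2}+o(1))n .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be unimodular and $m_i=|\av w_i|$. In $L^2(\mu)$, the function $w_1$ is within $\sqrt{2\eta(w)}$ of a unimodular multiple of $\overline{w_2w_3}$. Thus $|m_1-m_2m_3|\leq\sqrt{2\eta(w)}$, and likewise for the other indices. So the $m_i$ are all within $C\sqrt{\eta(w)}$ of $0$, or all within that distance of $1$. For distinct characters this gives
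\begin{equation}\label{eq:orth}
 |\av(\chi_i\overline{\chi_i'})|\leq C\sqrt{\eta(\chi)+\eta(\chi')}\qquad(i=1,2,3).
\end{equation}

In particular, the vectors $\lambda_\chi f_{\chi,3}$ are at mutual Euclidean distance at least $\sqrt n$. For a standard complex Gaussian vector $\xi$,
\[
 \sup_\chi|\xi\cdot\lambda_\chi f_{\chi,3}|\leq n^2\Bigl|\sum_z\xi_z\mu(\cdot,\cdot,z)\Bigr|_\op .
\]
By \eqref{eq:M2}, the right side has expectation $O(\sqrt{n\log n})$. By Sudakov's minoration \cite{BLM}, the left side has expectation at least a constant times $\sqrt{n\log|\X|}$. Hence $|\X|\leq n^C$, and the characters outside $\X_2$ are negligible in \eqref{eq:formula}.

In normalized $L^2([n]^3)$, the function $n^3\mu$ has squared norm $kn$. Its inner product with the unit vector $\chi_1\otimes\chi_2\otimes\chi_3$ is $\lambda_\chi$. By \eqref{eq:orth}, distinct members of $\X_2$ give vectors with inner product $O(n^{-3/2}\log^3n)$. So any family of at most $2n$ of them has Gram matrix of norm $1+o(1)$, and Bessel's inequality bounds $|\X_2|$.

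Finally, \eqref{eq:upper} follows from Theorem~\ref{thm:formula}, since $\prod p_v\leq1$ and $ke^{-k/2}$ increases on $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Suppose that $P(\mu)\geq(e^{-1/2}-o(1))n\gamma^3$. Then, for large $n$, there is an abelian group $G$ of order $n$ whose elements sum to zero such that, after relabeling,
\[
 P(\mu)\leq P(\mu_G)-\gamma^3|\mu-\mu_G|_1 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}, there is $\vartheta=o(1)$ such that $\X_1=\{\chi:\eta(\chi)\leq\vartheta/n\}$ and $\X_2$ both have size $(1+o(1))n$.

\smallskip
\emph{The group.}
For characters with $\eta=o(1)$, let $\chi*\chi'$ be the character in the cluster of $\chi\chi'$. By Lemma~\ref{lem:cluster}, this operation is commutative and associative, conjugation gives inverses, and products of boundedly many members of $\X_1$ have $\eta=o(1/n)$. Put $\Gamma=\X_1*\X_1$. If $\chi\in\Gamma*\Gamma$, then $\chi*\X_1$ and $\X_1$ each contain more than half of $\X_2$. They intersect, and so $\chi\in\Gamma$. Thus $\Gamma$ is an abelian group of order $(1+o(1))n$. Let $G$ be its dual.

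By Lemma~\ref{lem:cluster}(2), $(\chi*\chi')_i$ is within $o(n^{-1/2})$ of a unimodular multiple of $\chi_i\chi_i'$ in $\|\cdot\|_2$, and hence within $o(1)$ pointwise. So for each $i$ and $y$, the map $h(\chi)=\chi_i(y)/\chi_i(1)$ satisfies
\[
 h(\chi)h(\chi')=h(\chi*\chi')\,e(\sigma(\chi,\chi'))
\]
with a real $2$-cocycle $\sigma=o(1)$. Multiplying $h(\chi)$ by $e(-\av_{\chi'}\sigma(\chi,\chi'))$ gives a homomorphism, that is, an element $\phi_i(y)\in G$.

Put $\phi(X)=\sum_i\phi_i(X_i)$, and let $X'$ be an independent copy of $X$. For each $\chi\in\Gamma$ we have
\[
 \langle\phi(X)-\phi(X'),\chi\rangle=\omega(X)\overline{\omega(X')}+o(1).
\]
By \eqref{eq:p}, the real part exceeds $1/2$ with probability $1-o(1/n)$. A nonzero element of $G$ fails this inequality for at least a third of the $\chi$. So, after translating $\phi_3$, we have $\phi(X)=0$ with probability $1-o(1/n)$.

For nontrivial $\chi\in\Gamma$, the numbers $m_i=|\av\langle\phi_i,\chi\rangle|$ are $o(1)$ by \eqref{eq:orth}. They also satisfy $m_1\leq m_2m_3+o(1/n)$ and its permutations, so they are $o(1/n)$. By Fourier inversion, every fiber of $\phi_i$ has size $n/|G|+o(1)=1+o(1)$. The maps $\phi_i$ are therefore bijections. Use them to relabel, and put
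\[
 t=\Pr(X_1+X_2+X_3\neq0)=o(1/n).
\]
Since $\mu\leq n^{-2}$, we have $|\mu-\mu_G|_1=2t$.

\smallskip
\emph{The comparison.}
For $0\leq z\leq1$, consider the pairwise uniform law $\mu^z=(1-z)\mu_G+z\mu$. The $n$ triples $(\psi,\psi,\psi)$ with $\psi\in\widehat G$ have $\eta=o(1/n)$ and lie in distinct clusters. By Lemma~\ref{lem:count}, all other clusters contribute $o(n)$ to \eqref{eq:formula}.

By Lemma~\ref{lem:cluster}(2), the character in the cluster of $\psi$ is $\chi_i=c_i\psi\,e(\theta_i)$, with $c_i$ constant, $\av\theta_i=0$ and $\|\theta_i\|_2^2=o(1/n)$. Hence $K(\chi)=c_1c_2c_3+o(1/n)$, and so $c_1c_2c_3=1+o(1/n)$. Also $\sum|p_v-1|=o(1)$ by \eqref{eq:p}. If $s$ is the sum of the elements of $G$, then for every cell $x$,
\[
 \lambda_\chi^{n-1}\prod_{v\notin x}f_{\chi,v}=\psi(x_1+x_2+x_3-3s)+o(1).
\]
Since $\kappa=-1/2+o(1)$, formula \eqref{eq:formula} with $Z=x$ gives
\[
 P^x(\mu^z)=n\gamma^3\bigl(e^{-1/2}\,\mathbf 1_{x_1+x_2+x_3=3s}+o(1)\bigr).
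\]
The hypothesis and the identity $P(\mu)=\sum_x\mu(x)P^x(\mu)$ force $3s=0$. As $2s=0$, we get $s=0$. Finally,
\[
 P(\mu)-P(\mu_G)=n\int_0^1\sum_x(\mu-\mu_G)(x)P^x(\mu^z)\,dz=-(e^{-1/2}+o(1))n^2\gamma^3t.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose a comparison law $\mu^*$. In case (1), take any linear law. In case (2), take $\mu_G$, where $G$ maximizes $P(\mu_G)$ among abelian groups of order $n$. All triples $S$ have the same value $P_S(\mu^*)=P_*$, and
\[
 P_*=\max_{|G|=n}P(\mu_G)=(e^{-1/2}+o(1))n\gamma^3.
\]
For odd $n$, the last equality follows from Theorem~\ref{thm:linear} and \eqref{eq:upper}. For $4\mid n$, use instead Eberhard's theorem \cite{Eb} that this asymptotic holds for every abelian group whose elements sum to zero. Proposition~\ref{prop:transfer} bounds the terms with $|S|\geq4$. So a maximizer $\mu$ satisfies
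\begin{equation}\label{eq:lower}
 H(\mu)\geq H(\mu^*)\geq h+\binom d3P_*-\gamma^4e^{o(n)}>h,\qquad h:=d\gamma-\binom d2\gamma^2 .
\end{equation}
Put $H_2=\sum_iP_i-\sum_{i<j}P_{ij}$. By Bonferroni's inequality,
\begin{equation}\label{eq:bonf}
 H\leq H_2+\sum_{|S|=3}P_S .
\end{equation}

\smallskip
\emph{The marginals.}
We have $H\leq\sum_lP_l-P_{ij}$, and $P_l\leq\gamma$ by AM--GM. So \eqref{eq:lower} gives $P_i\geq\gamma-C\gamma^2$ and $P_{ij}\leq C\gamma^2$. Write $n\mu_i=1+r_i$. Since $P_i=\gamma\prod_y(1+r_i(y))$, it follows that
\begin{equation}\label{eq:one}
 |r_i|^2\leq C\gamma,\qquad P_i\leq\gamma\bigl(1-|r_i|^2/3\bigr).
\end{equation}

Let $A=n\mu_{ij}$, so that $P_{ij}=\gamma\per A$. Every $a\times b$ submatrix of $A$ has sum at least $a+b-n-e^{-n/3}$. By max-flow min-cut, as in \cite{CW,Kaf}, there is a doubly stochastic $B$ with $A\geq(1-e^{-n/3})B$. Then $|A-B|_1\leq2ne^{-n/3}$ and $\per B\leq C\gamma$. The first bound in Theorem~\ref{thm:SG} gives $|B|_F^2=O(\log n)$, so $\mu$ is spread.

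Proposition~\ref{prop:transfer} now gives $P_S\leq\gamma^3e^{o(n)}$ for triples. By \eqref{eq:lower} and \eqref{eq:bonf}, $\sum P_{ij}\leq\binom d2\gamma^2+\gamma^3e^{o(n)}$. Each matrix $B$ has permanent at least $\gamma$, so each has permanent at most $\gamma(1+Cne^{-n/3})$. The second bound in Theorem~\ref{thm:SG} yields
\begin{equation}\label{eq:two}
 n^2\mu_{ij}(x)=1+O(e^{-n/7})\qquad\text{for all }x.
\end{equation}

Let $W$ be obtained from $A$ by subtracting $1/n$ from each entry. Expanding the permanent at the uniform matrix gives
\[
 \per A=\gamma\Bigl(1+\frac n{2(n-1)}\bigl(|W|_F^2-|r_i|^2-|r_j|^2\bigr)+O(|W|_1^3)\Bigr).
\]
The cubic error is negligible by \eqref{eq:two}, and the terms in $r_i$ are dominated by the loss in \eqref{eq:one}. Therefore
\begin{equation}\label{eq:H2}
 H_2(\mu)\leq h-\tfrac13\gamma^2\beta^2,\qquad\beta:=\sum_x|\mu_{12}(x)-n^{-2}| .
\end{equation}

\smallskip
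\emph{The triples.}
For $|S|=3$, project $\mu_S$ orthogonally onto the arrays with uniform two-dimensional marginals. By \eqref{eq:two}, this changes each entry by $O(n^{-3}e^{-n/7})$. Adding a constant of that size and normalizing gives a pairwise uniform law $\mu_S'$ with $\mu_S\leq(1+Ce^{-n/7})\mu_S'$. Now \eqref{eq:lower}, \eqref{eq:bonf}, \eqref{eq:H2} and \eqref{eq:upper} imply
\[
 \sum_{|S|=3}P(\mu_S')\geq\binom d3P_*-\gamma^3e^{-n/8}.
\]
By \eqref{eq:upper}, every $\mu_S'$ satisfies the hypothesis of Proposition~\ref{prop:rigidity}. Since $P(\mu_G)\leq P_*$, each $\mu_S'$ is within $e^{-n/8}$ of a relabeled group law.

In particular, $X$ is a function of $(X_1,X_2)$ outside an event of exponentially small probability. So $\mu$ is exponentially close to the uniform law $\mu^0$ on a set $\mathcal C$ of $n^2$ cells. The triple marginals of $\mu^0$ take values in $n^{-2}\Z$, so they are exactly these group laws. If $d\geq4$, Lemma~\ref{lem:net} shows that $\mu^0$ is equivalent to a linear law.

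In both cases we may thus assume that $\mathcal C$ is a subgroup of $G^d$, where the elements of $G$ sum to zero. Moreover $P_S(\mu^0)=(e^{-1/2}+o(1))n\gamma^3$ for every triple $S$.

\smallskip
\emph{Exactness.}
Put $\Delta=\mu-\mu^0$, and let $\mathcal C_S$ be the projection of $\mathcal C$. Let $t_S=\Pr(X_S\notin\mathcal C_S)$ and $t=t_{[d]}$. Then
\[
 t_S\leq t\leq\sum_{|S'|=3}t_{S'},\qquad |\Delta|_1\leq2t+\beta .
\]
Fix $S$ with $|S|\geq3$. If $n$ points form a permutation in every coordinate of $S$, their projections sum to zero. So exactly one projection cannot lie outside $\mathcal C_S$. Hence the derivative of $P_S$ at $\mu^0$ vanishes at cells with $x_S\notin\mathcal C_S$. At all other cells it equals $nP_S(\mu^0)$, by translation invariance and homogeneity.

The polynomial $P_S$ has nonnegative coefficients. If $\upsilon$ is the uniform law, its Taylor remainder is therefore at most
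\[
 (n^{d+1}|\Delta|_1)^2\,P_S(\mu^0+\upsilon/n)\leq\gamma^3e^{o(n)}|\Delta|_1^2,
\]
by Proposition~\ref{prop:transfer}. Thus
\[
 P_S(\mu)-P_S(\mu^0)=-nP_S(\mu^0)t_S+O\bigl(\gamma^3e^{o(n)}|\Delta|_1^2\bigr).
\]
In inclusion--exclusion, the linear terms of the triples dominate those with $|S|\geq4$. Together with \eqref{eq:H2}, this gives
\[
 0\leq H(\mu)-H(\mu^0)\leq-\tfrac13\gamma^2\beta^2-\gamma^3t+\gamma^3e^{o(n)}(t^2+\beta^2).
\]
As $t$ is exponentially small, $t=\beta=0$. Hence $\mu=\mu^0$. The formula for the maximum in (1) follows from Theorem~\ref{thm:linear} and inclusion--exclusion.
\end{proof}

\appendix

\section{Nets of prime order}

The case $d=4$ of the following lemma is due to Moorhouse \cite{Moor}. We include a proof. It uses the R\'edei--Megyesi theorem \cite{Redei}: for an odd prime $n$, any $n$ noncollinear points of $\Z_n^2$ determine at least $(n+3)/2$ directions.

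\begin{lemma}\label{lem:net}
Let $n$ be an odd prime. A law on $[n]^d$ whose triple marginals are all equivalent to $\mu_{\Z_n}$ is equivalent to a linear law.
\end{lemma}

\begin{proof}
First let $d=4$. A \emph{relation} is a tuple of functions $\phi_i:[n]\to\Z_n$, taken modulo constants, such that $\sum\phi_i(X_i)$ is constant. For each $j$ there is a relation $R_j$ whose $j$th entry is zero and whose other entries are bijections. By Cauchy's functional equation, every relation with $j$th entry zero is a multiple of $R_j$.

Write $R_1=(0,a,b,c)$ and $R_2=(a',0,b',c')$. For $t\neq0$, the variable $ta'(X_1)+a(X_2)$ is uniform. Hence so is the sum of the independent variables $(b+tb')(X_3)$ and $(c+tc')(X_4)$. One of them has a vanishing Fourier coefficient, and so is uniform, by irreducibility of the cyclotomic polynomial.

We may therefore suppose that $b+tb'$ is a bijection for at least $(n-1)/2$ values of $t$. The points $(b'(y),b(y))$ then determine at most $(n+1)/2$ directions, so they are collinear. Thus $R_3$ lies in the span of $R_1$ and $R_2$.

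This shows that the plane spanned by any two of the $R_j$ contains a third. So all four lie in one plane. That plane has a one-dimensional image in each coordinate. Hence the three triples through a coordinate induce the same labeling of it, up to an affine map.

For general $d$, any two triples through a coordinate are joined by a chain of such triples in which consecutive members share two indices. So each coordinate has a single labeling in which every triple satisfies an affine equation with nonzero coefficients. After translations, $X_k=a_kX_1+b_kX_2$ for all $k$. Pairwise uniformity shows that no two of these forms are proportional.
\end{proof}

\section*{Statement on AI-assisted discovery and verification}
The results and text were produced by an AI system and have not been checked by a human reader. No step depends on a computer calculation. The thresholds for $n$ have not been computed.

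\end{document}
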